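\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}

\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\eps}{\varepsilon}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}

\title{Maximal Multiqubit Entanglement Lifetime Under Correlated Noises}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how long entanglement can survive among $N$ uncoupled qubits of frequency $\omega$ driven by transverse white noises of strength $\gamma$ and cross-correlation $\Gamma$. The lifetime is maximized over all initial states, and no rotating-wave approximation is made. For every $0<\Gamma<\gamma$ it equals $(4\eta)^{-1}\ln[128\eta\Gamma N/(\omega\ln N)^2]$, where $\eta=\gamma-\Gamma$, up to an error that vanishes as $N\to\infty$. A GHZ state comes within a constant time of this optimum. Since the lifetime is bounded in $N$ when $\Gamma=0$, an arbitrarily weak correlation prolongs it by an unbounded factor. The effect is absent from the rotating-wave master equation, for which we find the exact limit $\eta^{-1}\ln(1+\sqrt2)$.
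\end{abstract}

\section{Introduction}

Entanglement has to be stored before it can be used \cite{Horodecki}, and environmental noise can remove all of it in a finite time \cite{YuEberly}. This sudden death is well understood when every qubit has its own environment. The longest-lived two-qubit states are known \cite{Filippov}. A register of any size is disentangled once the single-qubit channel becomes entanglement breaking \cite{Hein,Gatto}, a fact studied systematically in the theory of entanglement-annihilating channels \cite{Moravcikova,MullerHermes}. At the other extreme, a perfectly common environment leaves some entangled states untouched \cite{DFS}.

Corn and Yu \cite{CornYu} examined the intermediate case of two qubits in partially correlated transverse fields. They found, for Bell and X states, that the correlation can either slow down or speed up disentanglement, and they suggested that the gain might be larger in multipartite systems. The two-qubit analysis was later extended to other noise symmetries, to colored noise and to quantum noise \cite{Szankowski,Zou}. The closest work on larger registers is recent. Cerrato et al.\ \cite{Cerrato} exposed one half of $N$ Bell pairs to a mixture of local and global noise along all three axes. From simulations with $N\le5$ and a metastability analysis, they found a lifetime inversely proportional to the local fraction of the noise when that fraction is small. Tyagi, Bittner and Bassler \cite{Tyagi} observed numerically that correlation prolongs entanglement in a ring of twelve interacting spins. These studies follow chosen initial states. They do not determine the best possible lifetime or its behavior at large $N$.

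Here we solve that problem for the $N$-qubit version of the model of Ref.~\cite{CornYu}. Let $T_N$ be the time after which every initial state has become fully separable. For fixed $\omega>0$ and $0<\Gamma<\gamma$ we prove that
\begin{equation}
\label{main}
T_N=\frac{1}{4(\gamma-\Gamma)}\left[\ln N-2\ln\ln N+\ln\frac{128\,\Gamma(\gamma-\Gamma)}{\omega^2}\right]+o(1),\qquad N\to\infty .
\end{equation}
For independent noises $T_N$ is bounded, so the multipartite gain anticipated in Ref.~\cite{CornYu} is in fact unbounded. It comes from rare realizations of the common part of the noise, which act on all qubits as a dynamical decoupling field \cite{Viola}. The entanglement that survives this long is correspondingly small, and we bound its amount as well.

Section~\ref{model} sets up the model, writes the solution of the master equation as an average over the common noise, and estimates the probability of the relevant realizations. Section~\ref{lifetime} treats a GHZ state, an encoded Bell state and then a general state, which together give Eq.~(\ref{main}). It ends with a comparison to the rotating-wave equation. Section~\ref{conclusion} contains the conclusions.

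\section{Multiqubit Model and the Master Equation}
\label{model}

We take $N$ identical qubits with no mutual interaction and the Hamiltonian ($\hbar=1$)
\begin{equation}
H_{\rm tot}=H_S+\sum_{j=1}^Nf_j(t)\sigma_x^j,\qquad H_S=\frac{\omega}{2}\sum_{j=1}^N\sigma_z^j .
\end{equation}
The fields are Gaussian white noises of zero mean, understood in the Stratonovich sense. With $M[\cdot]$ denoting the ensemble average,
\begin{equation}
M[f_j(t)f_k(s)]=C_{jk}\,\delta(t-s),\qquad C_{jj}=\gamma,\qquad C_{jk}=\Gamma\quad(j\ne k).
\end{equation}
The averaged state $\rho(t)=\Phi_t(\rho(0))$ obeys the exact master equation
\begin{equation}
\label{master}
\dot\rho=-i[H_S,\rho]-\frac12\sum_{j,k}C_{jk}\,[\sigma_x^j,[\sigma_x^k,\rho]] .
\end{equation}
We define
\begin{equation}
T_N=\inf\{t:\ \Phi_t(\rho)\ \text{is fully separable for every state }\rho\}.
\end{equation}
The maps $\Phi_t$ form a semigroup and are mixtures of product unitaries, so entanglement that has vanished never returns. Until Sec.~\ref{rwa} we assume $\omega>0$ and $0<\Gamma<\gamma$. We use the abbreviations
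\begin{equation}
\label{scales}
\eta=\gamma-\Gamma,\qquad \eps=e^{-2\eta t},\qquad S=\frac{\eta\omega^2t^2}{4\Gamma\eps},\qquad
N_*(t)=\frac{S}{2\eps}=\frac{\eta\omega^2t^2}{8\Gamma}\,e^{4\eta t}.
\end{equation}
The symbols $O(\cdot)$ and $o(\cdot)$ refer to $t\to\infty$ at fixed $\omega,\gamma,\Gamma$. They stand for deterministic bounds, uniform over the noise paths and parameters under consideration. We write $\|\cdot\|$ for the operator norm and $\|\cdot\|_1$ for the trace norm.

\subsection{Solution for a Given Common Noise}

Write $f_j=\sqrt\Gamma\,\dot W+\sqrt\eta\,\dot W_j$ with independent standard Wiener processes, and put $\theta=2\sqrt\Gamma\,W$. For a given path $\theta$ the qubits evolve independently and identically. Hence
\begin{equation}
\label{mixture}
\Phi_t=M\big[\Lambda^{\otimes N}\big],
\end{equation}
where $\Lambda$ is a unital single-qubit channel that depends on $\theta$. It multiplies the Bloch vector by a real matrix $A=A(t)$.

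Let $K_xv=e_x\times v$ and $K_zv=e_z\times v$. Let $R(\phi)=e^{\phi K_x}$ be the rotation about the $x$ axis and $\Pi=-K_x^2$ the projector on the $yz$ plane. Averaging the Bloch equation over $W_j$ gives
\begin{equation}
\label{bloch}
dA=L_0A\,ds+K_xA\circ d\theta,\qquad L_0=\omega K_z-2\eta\Pi,\qquad A(0)=I .
\end{equation}
Therefore $A(s)=R(\theta(s))\,Q(s,0)$, where $Q$ is the propagator of the ordinary differential equation
\begin{equation}
\label{rotating}
\partial_sQ=\big[\omega K(\theta(s))-2\eta\Pi\big]Q,\qquad K(\phi)=n(\phi)e_x^T-e_xn(\phi)^T,\qquad n(\phi)=R(-\phi)e_y .
\end{equation}
This defines $A$ for every continuous path. For a unit vector $a$, set $v(s)=A(s)a=(x,y,z)^T$ and $r=|\Pi v|$. Equation~(\ref{rotating}) gives
\begin{equation}
\label{energy}
\frac{d}{ds}|v|^2=-4\eta r^2,\qquad |\dot r|\le\omega+2\eta r,\qquad \det A=\eps^2 .
\end{equation}

Suppose that the vector loses little length, $1-|Aa|\le C_0\eps$ with $C_0$ fixed. Then
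\[
2\eta\int_0^tr^2ds=\tfrac12(1-|Aa|^2)\le1-|Aa|\le C_0\eps .
\]
Since $r$ is Lipschitz with constant $\omega+2\eta$, the integral is at least a constant times $(\max r)^3$. So $\max r=O(\eps^{1/3})$, and $x(s)$ keeps its sign and has modulus $1-o(1)$. We now have $|\dot r|\le\omega+o(1)$, and thus $\int_0^1r^2ds\ge r(0)^3/(3\omega)-o(\eps)$. The same holds at the other end of the time interval. It follows that
\begin{equation}
\label{bulk}
2\eta\int_1^{t-1}r^2ds\le1-|Aa|-\ell(a)-\ell(Aa)+o(\eps),\qquad \ell(v)\equiv\frac{2\eta}{3\omega}|\Pi v|^3 .
\end{equation}

A unital trace-preserving map whose Bloch matrix has trace norm at most one is entanglement breaking \cite{Ruskai}. Indeed, let $\sum_i\lambda_ib_ia_i^T$ be the singular value decomposition of that matrix. With probability $\lambda_i$ one measures the spin along $a_i$ and prepares the outcome along $b_i$, and otherwise one prepares $I/2$. A tensor product of such maps has only fully separable outputs. Only paths with $\|A\|_1>1$ can therefore contribute entanglement to Eq.~(\ref{mixture}).

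These paths have a simple normal form. Let $\lambda_1\ge\lambda_2\ge\lambda_3$ be the singular values of $A$ and put $q=1-\lambda_1$. By Eq.~(\ref{energy}) they lie in $[\eps,1]$ and have product $\eps^2$, so $\eps\le\lambda_3\le\lambda_2\le\eps/\lambda_1$. If $\|A\|_1>1$, then $\lambda_1>1/3$ and $q<\lambda_2+\lambda_3\le6\eps$. This in turn gives $\lambda_{2,3}=\eps+O(\eps^2)$.

Let $a,b$ be unit vectors with $Aa=\lambda_1b$. By the preceding discussion $|\Pi a|$ and $|\Pi b|$ are $O(\eps^{1/3})$, and we may take $a_x,b_x>0$. The rotation in the polar decomposition of $A$ sends $a$ to $b$, so it equals $R(\psi)+o(1)$ for some angle $\psi$. Thus $\|A\|_1>1$ implies
\begin{equation}
\label{normal}
A=(1-q)\,ba^T+\eps R(\psi)\Pi+o(\eps),\qquad \ell(a)+\ell(b)-o(\eps)\le q\le2\eps+o(\eps),
\end{equation}
where the lower bound on $q$ comes from Eq.~(\ref{bulk}). We next find the probability of such matrices.

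\subsection{Upper Bound on the Probability of a Small Loss}

We use the martingale argument behind Norris's lemma \cite{Norris}, keeping track of the constants. Fix $C_0$ and $w_0>0$, a deterministic unit vector $a$, and $w\ge w_0$. Consider the event on which $1-|Aa|\le C_0\eps$ and $1-|Aa|-\ell(a)-\ell(Aa)\le w\eps$.

The It\^o form of Eq.~(\ref{bloch}) contains $dy=(\omega x-2\gamma y)\,ds-z\,d\theta$. On our event the integral
\[
Y=\int_1^{t-1}z\,d\theta=\int_1^{t-1}(\omega x-2\gamma y)\,ds+y(1)-y(t-1)
\]
therefore satisfies $|Y|\ge(1-o(1))\,\omega t$. By Eq.~(\ref{bulk}), its quadratic variation is
\[
\langle Y\rangle=4\Gamma\int_1^{t-1}z^2ds\le\frac{2\Gamma}{\eta}\,(w+o(1))\,\eps .
\]
The exponential martingale inequality \cite{RevuzYor} states that $P\{|Y|\ge L,\ \langle Y\rangle\le V\}\le2e^{-L^2/2V}$. We obtain, uniformly in $a$ and $w\ge w_0$,
\begin{equation}
\label{upper}
P\big\{1-|Aa|\le C_0\eps,\ \ 1-|Aa|-\ell(a)-\ell(Aa)\le w\eps\big\}\le e^{-S/w+o(S)} .
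\end{equation}
The unit sphere has an $\eps^2$-net of $O(\eps^{-4})=e^{o(S)}$ points. A union bound over this net gives
\begin{equation}
\label{tail}
P\{q\le w\eps\}\le e^{-S/w+o(S)},
\end{equation}
uniformly for $w$ in a compact subset of $(0,\infty)$.

\subsection{Lower Bound on the Probability of a Given Channel}

We now show that the exponent in Eq.~(\ref{upper}) is attained even when the whole matrix is prescribed. Let $a,b$ be unit vectors with $a_x,b_x>0$ and $|\Pi a|,|\Pi b|=O(\eps^{1/3})$. Let $\psi$ be any angle, and let $u$ lie in a fixed compact subset of $(0,\infty)$. We construct an event $G$ such that
\begin{equation}
\label{lower}
\begin{gathered}
P(G)\ge e^{-S/u-o(S)},\\
A=(1-p)\,ba^T+\eps R(\psi)\Pi+o(\eps)\ \text{ on }G,\qquad p=u\eps+\ell(a)+\ell(b).
\end{gathered}
\end{equation}
We first find one path $\theta_0$ that produces this matrix and has action $\mathcal I=\int_0^t\dot\theta_0^2\,ds/(8\Gamma)\le S/u+o(S)$. We then surround it by a sufficiently probable set of paths.

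\paragraph{The reference path.}
The path is piecewise linear and starts at zero. A segment of slope $\Omega$ and duration $s$ has the contractive propagator $e^{sL_\Omega}$, where
\begin{equation}
\label{LOmega}
L_\Omega=\begin{pmatrix}0&-\omega&0\\ \omega&-2\eta&-\Omega\\ 0&\Omega&-2\eta\end{pmatrix}=JL_\Omega^TJ,\qquad J=\diag(1,-1,1).
\end{equation}
We use three kinds of segment.

The \emph{drive} has slope $\Omega=[2\eta\omega^2t/(u\eps)]^{1/2}$ and duration $s=t-o(1)\le t$, so its action is at most $S/u$. The matrix $L_\Omega$ has a real eigenvalue $-\mu$ with $0<\mu<2\eta$ and
\[
\mu\,[(2\eta-\mu)^2+\Omega^2]=\omega^2(2\eta-\mu).
\]
Thus $\mu=(2\eta\omega^2/\Omega^2)(1+o(1))$ and $\mu s=u\eps+o(\eps)$. The unit eigenvector is
\[
\xi\propto\Big(1,\ \frac{\mu}{\omega},\ \frac{\Omega\mu}{\omega(2\eta-\mu)}\Big)^T,\qquad \xi=e_x+O(\Omega^{-1}).
\]
The left eigenvector is $J\xi$, and $\xi^TJ\xi=1-O(\Omega^{-4})$. Because $L_\Omega/\Omega=K_x+O(\Omega^{-1})$ and $K_x$ has simple spectrum, the other two eigenvalues form a complex pair whose spectral projectors differ from those of $K_x$ by $O(\Omega^{-1})$. Their real part is $-2\eta+\mu/2$, since $\Tr L_\Omega=-4\eta$. Hence, for some angle $\psi_0$,
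\begin{equation}
\label{drive}
e^{sL_\Omega}=(1-u\eps)\,\xi(J\xi)^T+\eps R(\psi_0)\Pi+o(\eps).
\end{equation}

A \emph{kick} changes $\theta_0$ by $\phi\in[-\pi,\pi]$ in a time $\eps/t$. Its propagator is $R(\phi)+O(\eps/t)$, and its action is $O(t/\eps)=o(S)$.

A \emph{pause} has slope zero and no action. During a pause, a vector $|v|(\cos\alpha,\sin\alpha,0)^T$ obeys $\dot\alpha=\omega-\eta\sin2\alpha$ and $d\ln|v|/ds=-2\eta\sin^2\alpha$. For $0\le\alpha_0=O(\eps^{1/3})$, passing from $-\alpha_0$ to $0$, or from $0$ to $\alpha_0$, takes a time $O(\eps^{1/3})$. It multiplies the length by $1-2\eta\alpha_0^3/(3\omega)+o(\eps)$.

To carry $\xi$ to $b$, first regard the kicks as exact rotations. Kick $\xi$ into the half plane $z=0$, $y\le0$, and pause until it points along $e_x$. The loss of length is $O(\Omega^{-3})=o(\eps)$. Apply a kick through a free angle, which does not move $e_x$. Pause until the angle to $e_x$ equals that of $b$, and kick the vector onto the direction of $b$. Restoring the $O(\eps/t)$ errors of the kicks, the propagator $U_b$ of this sequence satisfies
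\[
U_b\,\xi=(1-\ell(b))\,b+o(\eps),\qquad U_b=R(\psi_b)+o(1).
\]
The free angle lets us choose $\psi_b$ at will. The duration is $O(\eps^{1/3})$ and does not depend on that choice.

Construct $U_{Ja}$ in the same way. By Eq.~(\ref{LOmega}), its segments taken in reverse order have the propagator $JU_{Ja}^TJ$. Let $\theta_0$ consist of this reversed sequence, then the drive, then the sequence for $b$, with total duration $t$. By Eq.~(\ref{drive}), its Bloch matrix $U_b\,e^{sL_\Omega}JU_{Ja}^TJ$ has the form required in Eq.~(\ref{lower}) for a suitable $\psi_b$. There are six kicks, so $\mathcal I\le S/u+o(S)$.

\paragraph{The surrounding paths.}
Put $\delta^2=\eps t^{-3/4}$. For a continuous path $B$ with $B(0)=0$ define
\[
F(s)=\int_0^sB(s')\,n'(\theta_0(s'))\,ds',
\]
which is a vector in the $yz$ plane. Let $\mathcal K$ be the set of paths such that $\max|B|\le\delta$, $|B(t)|\le\eps^2$, and both components of $F$ have modulus at most $\eps^2$ at all multiples of $\eps^{3/4}$ in $[0,t]$. On $\mathcal K$ we have $\max|F|=O(\eps^{5/4})$. We take $G=\{\theta-\theta_0\in\mathcal K\}$.

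The set $\mathcal K$ is symmetric, so the Cameron--Martin formula gives the standard bound \cite{LiShao}
\[
P(G)=e^{-\mathcal I}\,M\Big[\mathbf 1_{\{\theta\in\mathcal K\}}\cosh\Big(\frac1{4\Gamma}\int_0^t\dot\theta_0\,d\theta\Big)\Big]\ge e^{-\mathcal I}\,P\{\theta\in\mathcal K\}.
\]
The Brownian small-ball estimate \cite{LiShao} is $P\{\max|\theta|\le\delta\}\ge(2/\pi)\exp(-\pi^2\Gamma t/2\delta^2)$. Each of the other $O(t\eps^{-3/4})$ conditions confines a centered Gaussian variable of variance $O(t^3)$ to $[-\eps^2,\eps^2]$, and so has probability at least $e^{-O(t)}$. By the Gaussian correlation inequality \cite{Royen}, the centered Gaussian measure of an intersection of closed symmetric convex sets is at least the product of their measures. Therefore
\[
P\{\theta\in\mathcal K\}\ge\exp\big[-O(t^{7/4}/\eps)-O(t^2\eps^{-3/4})\big]=e^{-o(S)},
\]
which proves the probability bound in Eq.~(\ref{lower}).

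It remains to compare the propagators $Q$ and $Q_0$ of Eq.~(\ref{rotating}) for the paths $\theta_0+B$ and $\theta_0$, where $B\in\mathcal K$. Duhamel's formula reads
\begin{equation}
\label{duhamel}
Q(t,0)-Q_0(t,0)=\omega\int_0^tQ(t,s)\,\big[BK'(\theta_0)+X\big]\,Q_0(s,0)\,ds,
\end{equation}
with $X=K(\theta_0+B)-K(\theta_0)-BK'(\theta_0)$. The term $BK'(\theta_0)$ is the derivative of $Fe_x^T-e_xF^T$. Both propagators are contractions with derivatives bounded by $\omega+2\eta$, so integration by parts bounds its contribution by $O(t\eps^{5/4})$.

The remainder has the form $X=n_1e_x^T-e_xn_1^T$ with $n_1\perp e_x$ and $|n_1|\le\delta^2/2$. Hence
\[
\|Q(t,s)XQ_0(s,0)\|\le\tfrac12\delta^2\big(\|Q(t,s)\Pi\|+\|\Pi Q_0(s,0)\|\big).
\]
In the Hilbert--Schmidt norm, Eq.~(\ref{rotating}) gives
\[
\partial_s\|Q(t,s)\|_2^2=4\eta\|Q(t,s)\Pi\|_2^2,\qquad \partial_s\|Q_0(s,0)\|_2^2=-4\eta\|\Pi Q_0(s,0)\|_2^2 .
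\]
Each of $\|Q(t,s)\Pi\|^2$ and $\|\Pi Q_0(s,0)\|^2$ thus has integral at most $3/(4\eta)$. By the Cauchy--Schwarz inequality, $X$ contributes $O(\delta^2\sqrt t)=O(\eps t^{-1/4})$ to Eq.~(\ref{duhamel}). Finally, the rotations $R(\theta(t))$ and $R(\theta_0(t))$ differ by at most $\eps^2$. The total error is $o(\eps)$, and Eq.~(\ref{lower}) is proved.

\section{Modulated Entanglement Lifetime}
\label{lifetime}

We can now ask how many qubits are needed to retain entanglement until time $t$. Section~\ref{ghz} shows that about $8N_*(t)$ qubits in a GHZ state suffice. Section~\ref{encoded} lowers this number to $N_*(t)$, and Sec.~\ref{general} shows that no state does better. Throughout, $\kappa\in(0,1)$ is arbitrary but fixed. We detect entanglement by filtering the state locally onto two qubits. A two-qubit state with a nonpositive partial transpose is entangled and distillable \cite{Peres}.

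\subsection{GHZ State}
\label{ghz}

GHZ states written in a basis transverse to the noise axis are known to be robust against independent noises \cite{Chaves}. With $N=2n$ and $\ket\pm$ the eigenstates of $\sigma_z$, we take
\begin{equation}
\label{ghzstate}
\ket{\Psi_N}=\frac1{\sqrt2}\big\{\ket{+}^{\otimes n}\ket{-}^{\otimes n}+\ket{-}^{\otimes n}\ket{+}^{\otimes n}\big\}.
\end{equation}
The single-qubit matrix elements that we need are
\begin{align*}
2\bra+\Lambda(\ket+\bra-)\ket-&=A_{xx}+A_{yy}+i(A_{xy}-A_{yx})\equiv c_1,\\
2\bra+\Lambda(\ket-\bra+)\ket-&=A_{xx}-A_{yy}-i(A_{xy}+A_{yx})\equiv c_2,\\
2\bra+\Lambda(\ket\pm\bra\pm)\ket-&=\pm(A_{xz}-iA_{yz})\equiv\pm c_3,\\
2\bra\pm\Lambda(\ket+\bra-)\ket\pm&=\pm(A_{zx}+iA_{zy})\equiv\pm c_4,
\end{align*}
together with the transition probabilities $(1\pm A_{zz})/2$. Since $A$ is a contraction, $|c_3|,|c_4|\le1$.

Project each block of $n$ qubits onto the span of $\ket+^{\otimes n}$ and $\ket-^{\otimes n}$, and order the resulting basis as $++,+-,-+,--$. Equation~(\ref{mixture}) gives the unnormalized elements
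\begin{align*}
\rho_{23}(t)&=2^{-N-1}M\big[|c_1|^N+|c_2|^N+2(-1)^n|c_3|^N\big]\ge2^{-N-1}\big(M[|c_1|^N]-2\big),\\
\rho_{11}(t)=\rho_{44}(t)&=2^{-N}M\big[(1-A_{zz}^2)^n+|c_4|^N\big]\le2^{-N+1}.
\end{align*}
The partial transpose is nonpositive if $|\rho_{23}|>\sqrt{\rho_{11}\rho_{44}}$, and so whenever $M[|c_1|^N]>6$.

Apply Eq.~(\ref{lower}) with $a=b=e_x$, $\psi=0$ and $u=1/2$. On the event $G$ we have $|c_1|\ge1+\eps/2-o(\eps)$, so
\begin{equation}
M[|c_1|^N]\ge\exp\big[(\tfrac12-o(1))N\eps-2S-o(S)\big].
\end{equation}
This diverges if $N\eps\ge(4+\kappa/2)S$. \emph{For large $t$, the state (\ref{ghzstate}) is therefore distillable at time $t$ whenever $N\ge(8+\kappa)N_*(t)$.}

\subsection{Encoded Bell State}
\label{encoded}

To remove the factor of eight we use most of the qubits as spectators that monitor the common noise, an idea familiar from noise mitigation \cite{Singh}. The others carry an encoded singlet $\ket{\Psi_-}$. Let $\ket x$ be the $+1$ eigenstate of $\sigma_x$, let $d=2^m$ with $m\ge1$, and let $V,V':\mathbb C^2\to\mathbb C^d$ be isometries. The initial state is
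\begin{equation}
\label{encstate}
(V\otimes V')\ket{\Psi_-}\otimes\ket x^{\otimes k},\qquad 2m+k\le N .
\end{equation}
Any unused qubits are discarded. At time $t$ we project each spectator onto $\ket x$ and apply the filters $V^\dagger$ and $V'^\dagger$. With $P_-=\ket{\Psi_-}\bra{\Psi_-}$, the unnormalized result is
\[
\varrho=M\big[h^k(\Lambda_V\otimes\Lambda_{V'})(P_-)\big],\qquad \Lambda_V(Z)=V^\dagger\Lambda^{\otimes m}(VZV^\dagger)V,\qquad h=\tfrac12(1+A_{xx}).
\]
Since $I/2-P_-$ is the partial transpose of a projector, it is enough to find $V,V'$ with $\Tr[(I/2-P_-)\varrho]<0$.

We draw $V$ and $V'$ independently from the Haar measure, which amounts to the twirling and filtering of Ref.~\cite{Twirl}. The twirl of a $d$-dimensional channel with entanglement fidelity $F_e$ is $Z\mapsto\alpha Z+(1-\alpha)(\Tr Z)I/d$, where $\alpha=(d^2F_e-1)/(d^2-1)$ \cite{Twirl}. For $\Lambda^{\otimes m}$ we have $dF_e=g^m$ with $g=\frac12(1+\Tr A)\ge0$. The average of $d\,\Lambda_V(Z)$ over $V$ is thus $\alpha_1Z+\alpha_2(\Tr Z)I$, where
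\[
\alpha_1=\frac{d^2g^m-d}{d^2-1}\ge g^m-1,\qquad 0\le\alpha_2=1-\alpha\le\frac43 .
\]
For a given noise path, the average of $d^2\Tr[(I/2-P_-)(\Lambda_V\otimes\Lambda_{V'})(P_-)]$ over $V,V'$ is
\[
-\tfrac12\alpha_1^2+\alpha_1\alpha_2+\alpha_2^2\le-\tfrac14\alpha_1^2+2\alpha_2^2\le\tfrac18(32-g^{2m}).
\]
The last step uses $g^{2m}\le2\alpha_1^2+2$. Hence some state of the form (\ref{encstate}) is distillable at time $t$ provided that
\begin{equation}
\label{criterion}
M[h^kg^{2m}]>32\,M[h^k].
\end{equation}

Put $\chi=\sqrt{1+\kappa/2}$, $k=\lfloor\chi^2N_*\rfloor$ and $m=\lfloor\kappa N_*/4\rfloor$, so that $k+2m\le(1+\kappa)N_*$. To bound $M[h^k]$, note that $0\le h\le e^{-q/2}$. Divide the range $0\le q/\eps\le4$ into intervals of a small fixed length $\nu$. By Eq.~(\ref{tail}), the interval with right endpoint $w$ contributes at most
\[
\exp\Big[-S\Big(\frac1w+\frac{\chi^2(w-\nu)}4\Big)+o(S)\Big]\le\exp\Big[-S\Big(\chi-\frac{\chi^2\nu}4\Big)+o(S)\Big].
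\]
The range $q>4\eps$ contributes at most $e^{-\chi^2S+o(S)}$. As $\nu$ is arbitrary,
\begin{equation}
M[h^k]\le e^{-\chi S+o(S)} .
\end{equation}

For the left side of Eq.~(\ref{criterion}), apply Eq.~(\ref{lower}) with $a=b=e_x$, $\psi=0$ and $u=2/\chi$. The event $G$ has probability at least $e^{-\chi S/2-o(S)}$. On it $h=1-\eps/\chi+o(\eps)$ and $g=1+(1-1/\chi)\eps+o(\eps)$. Thus
\begin{equation}
\label{gain}
M[h^kg^{2m}]\ge\exp\Big[-\chi S+\frac\kappa4\Big(1-\frac1\chi\Big)S-o(S)\Big].
\end{equation}
Since $\chi>1$, the criterion (\ref{criterion}) is met. \emph{For large $t$ and $N\ge(1+\kappa)N_*(t)$, some initial state is still distillable at time $t$.}

\subsection{General State}
\label{general}

Now let $N\le(1-\kappa)N_*(t)$ and let the initial state be arbitrary. Paths with $\|A\|_1>1$ occur with positive probability, so we must show that mixing with the other paths conceals their entanglement.

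The tool is a signed decomposition of the kind used for the robustness of entanglement \cite{Vidal}. Let $\Lambda,\Lambda'$ be unital channels with Bloch matrices $A,A'$, and suppose that for some $\beta>0$
\begin{equation}
\label{pair}
\|(1+\beta)A'+A\|_1\le2+\beta,\qquad \|(1+\beta)A'-A\|_1\le\beta .
\end{equation}
Then $E_\pm=\frac12[(1+\beta)\Lambda'\pm\Lambda]$ are positive multiples of entanglement-breaking channels. In the expansion of
\begin{equation}
\label{even}
\Lambda^{\otimes N}+(1+\beta)^N\Lambda'^{\otimes N}=(E_+-E_-)^{\otimes N}+(E_++E_-)^{\otimes N},
\end{equation}
the terms with an odd number of factors $E_-$ cancel, and the remaining terms have positive coefficients. The map (\ref{even}) therefore has only fully separable outputs. We shall pair every channel having $\|A\|_1>1$ with channels $\Lambda'$ that are probable enough to supply the factor $(1+\beta)^N$.

Partition the $3\times3$ contractions into $O(\eps^{-18})$ cells of diameter at most $\eps^2$. Let $D_j$ be the event that $A$ lies in cell $j$ and $\|A\|_1>1$. For each nonempty $D_j$ choose one path in it, and let $q_j,a,b,\psi$ be its parameters in Eq.~(\ref{normal}). Define
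\[
w_j=\frac{q_j-\ell(a)-\ell(b)}{\eps},\qquad -o(1)\le w_j\le2+o(1).
\]
Fix $\nu\in(0,1/2)$ so small that $(1-\kappa)(1+\nu)^2(2+\nu)^2<4$, and set
\begin{equation}
w=\max\{w_j,\nu\},\qquad u=4+2\nu-w,\qquad \Delta=(u-w_j)\eps,\qquad \beta=\tfrac12(1+\nu)\Delta .
\end{equation}
For large $t$ these numbers satisfy
\begin{equation}
\label{numbers}
2+\nu\le u\le5,\qquad u-w\ge\nu,\qquad uw\le(2+\nu)^2,\qquad u-w_j\le(1+\nu)(u-w).
\end{equation}
The last inequality is trivial if $w=w_j$. Otherwise $u-w=4$ and $w-w_j\le\nu+o(1)$.

Let $G_j$ be the event of Eq.~(\ref{lower}) for these $a,b,\psi,u$, so that $p=q_j+\Delta$. Take any matrix $A$ arising on $D_j$ and any $A'$ arising on $G_j$. Then
\[
\|A\|_1\le1-q_j+2\eps+o(\eps),\qquad \|A'\|_1\le1-p+2\eps+o(\eps)<1,
\]
where we used $p\ge u\eps\ge(2+\nu)\eps$. Moreover $p+q_j\ge(u+w_j)\eps\ge(4+\nu-o(1))\eps$. Thus $\|A\|_1+\|A'\|_1\le2$, which gives the first condition in Eq.~(\ref{pair}). The two matrices share $a$, $b$ and $\psi$, so
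\[
(1+\beta)A'-A=(\beta-\Delta)\,ba^T+o(\eps).
\]
The trace norm of this matrix is $\beta-\nu\Delta+o(\eps)$. Since $\Delta\ge\nu\eps$, the second condition holds as well.

Next we compare probabilities. On $D_j$ we have $1-|Aa|\le3\eps$ and $1-|Aa|-\ell(a)-\ell(Aa)\le(w+o(1))\eps$. Equation~(\ref{upper}) gives $P(D_j)\le e^{-S/w+o(S)}$. Put $\pi_j=(1+\beta)^NP(D_j)/P(G_j)$. From Eqs.~(\ref{lower}) and (\ref{numbers}) and $N\eps\le(1-\kappa)S/2$,
\begin{align}
\ln\pi_j&\le-\frac Sw+\frac Su+N\beta+o(S)\nonumber\\
&\le-(u-w)\Big[\frac1{(2+\nu)^2}-\frac{(1-\kappa)(1+\nu)^2}4\Big]S+o(S).
\end{align}
The bracket is a positive constant and $u-w\ge\nu$. All estimates are uniform in $j$, and there are only $e^{o(S)}$ cells. Hence $\sum_j\pi_j\le1$ for large $t$.

Let $D$ be the union of the $D_j$. We rewrite Eq.~(\ref{mixture}) as
\begin{equation}
\label{decomposition}
\Phi_t=M\Big[\Big(\mathbf 1_{D^c}-\sum_j\pi_j\mathbf 1_{G_j}\Big)\Lambda^{\otimes N}\Big]
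+\sum_jM\big[(\mathbf 1_{D_j}+\pi_j\mathbf 1_{G_j})\Lambda^{\otimes N}\big].
\end{equation}
Every $G_j$ lies in $D^c$. The first term therefore has a nonnegative weight and contains only entanglement-breaking channels $\Lambda$. The $j$th term of the last sum is $P(D_j)$ times the average of the map (\ref{even}), with $\Lambda$ conditioned on $D_j$ and $\Lambda'$ independently conditioned on $G_j$. So $\Phi_t$ is a mixture of products of entanglement-breaking channels. \emph{For large $t$ and $N\le(1-\kappa)N_*(t)$, every initial state is fully separable at time $t$.}

This matches the result of Sec.~\ref{encoded}. To convert it into a lifetime, let $t_N$ solve $N_*(t_N)=N$. For any fixed $\tau>0$ and large $N$,
\[
N_*(t_N+\tau)\ge e^{4\eta\tau}N,\qquad N_*(t_N-\tau)\le e^{-4\eta\tau}N .
\]
The two results then give $|T_N-t_N|\le\tau$ for large $N$. Solving $N_*(t_N)=N$ with Eq.~(\ref{scales}), we arrive at
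\begin{equation}
T_N=\frac1{4\eta}\ln\frac{128\,\eta\Gamma N}{\omega^2(\ln N)^2}+o(1),
\end{equation}
which is Eq.~(\ref{main}). The maximal lifetime of entanglement that is distillable across some bipartition obeys the same formula.

The same inversion shows that the GHZ state (\ref{ghzstate}) lives at least until $T_N-(\ln8)/(4\eta)-o(1)$. For $N=2$ this is the Bell state whose decay was found in Ref.~\cite{CornYu} to be accelerated by the correlation. For large $N$ it is optimal up to a constant time.

Equation~(\ref{main}) also gives, for the present noise, the figure of merit of Ref.~\cite{Cerrato}. This is the time at which $N$ Bell pairs, with one qubit of each pair kept free of noise, acquire a positive partial transpose. The upper bound is immediate from Eq.~(\ref{decomposition}). For the lower bound, repeat Sec.~\ref{encoded} with one half of the singlet left unencoded and noiseless. The averaged witness, multiplied by $d$, becomes $(\alpha_2-\alpha_1)/2\le(7/3-g^m)/2$. Equation~(\ref{gain}) holds for $M[h^kg^m]$ with $\kappa/8$ in place of $\kappa/4$, so the witness is again negative for some $V$. This state can be obtained from the evolved Bell pairs by local filtering, so they too have a nonpositive partial transpose.

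\subsection{Independent Noises and the Rotating-Wave Equation}
\label{rwa}

For $\Gamma=0$ the Bloch matrix is $e^{tL_0}$. The eigenvalues $-2\gamma$ and $-\gamma\pm\sqrt{\gamma^2-\omega^2}$ of $L_0$ have negative real parts. Hence $\|A\|_1\le1$ after a finite time, and this time bounds $T_N$ for every $N$. For $\Gamma=\gamma$ a singlet is stationary and $T_N=\infty$. Equation~(\ref{main}) covers all values in between and shows that
\begin{equation}
\lim_{N\to\infty}\frac{T_N(\Gamma)}{T_N(0)}=\infty\qquad\text{for every }0<\Gamma<\gamma .
\end{equation}

The explicit solutions of Ref.~\cite{CornYu} were obtained from a master equation without the terms of type $\sigma_+\sigma_+$ and $\sigma_-\sigma_-$. Dropping these terms from Eq.~(\ref{master}) gives, in the interaction picture,
\begin{equation}
\label{rwaeq}
\dot\rho=-\frac14\sum_{j,k}C_{jk}\Big([\sigma_x^j,[\sigma_x^k,\rho]]+[\sigma_y^j,[\sigma_y^k,\rho]]\Big).
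\end{equation}
For $N=2$ this is Eq.~(7) of Ref.~\cite{CornYu}, whose rates are twice ours.

Equation~(\ref{rwaeq}) describes two independent families of fields, along $x$ and $y$, each of half the original strength. The representation (\ref{mixture}) still holds, now with common rotations about both axes and with the damping matrix $-\eta\diag(1,1,2)$. As in Eq.~(\ref{energy}), the singular values of $A$ lie in $[\eps,\sqrt\eps]$ and have product $\eps^2$. Their sum is a convex function of their logarithms. It is largest at an extreme point of the allowed triangle, that is, at $(\sqrt\eps,\sqrt\eps,\eps)$. Thus
\[
\|A\|_1\le2e^{-\eta t}+e^{-2\eta t},
\]
and the right side is at most one when $\eta t\ge\ln(1+\sqrt2)$.

At any earlier time, the matrix $\diag(\sqrt\eps,\sqrt\eps,\eps)$ produced by a vanishing common field has $g>1$. By the support theorem \cite{Stroock}, every neighborhood of the solution for a smooth driving path has positive probability. Hence $M[g^{2m}]\to\infty$ as $m\to\infty$, and the criterion (\ref{criterion}) holds with $k=0$ for large $m$. We conclude that, for $0\le\Gamma<\gamma$,
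\begin{equation}
T_N^{\rm RWA}\le\frac{\ln(1+\sqrt2)}{\gamma-\Gamma}\quad\text{for all }N,\qquad
\lim_{N\to\infty}T_N^{\rm RWA}=\frac{\ln(1+\sqrt2)}{\gamma-\Gamma}.
\end{equation}

The two equations differ for a simple reason. In the exact model a strong common field averages out the precession about $z$. What remains is almost pure dephasing along $x$, and pure dephasing never breaks entanglement. The rotating-wave approximation averages over the precession first and so excludes this possibility.

\section{Conclusion}
\label{conclusion}

We have found the maximal entanglement lifetime of a large register in partially correlated transverse noise, including the additive constant. Equivalently, the number of qubits that is necessary and sufficient to retain some entanglement until a late time $t$ is
\[
(1+o(1))\,\frac{(\gamma-\Gamma)\,\omega^2t^2}{8\Gamma}\,e^{4(\gamma-\Gamma)t}.
\]
An encoded Bell state with spectators attains this number, and a GHZ state needs at most about eight times as many qubits. With independent noises, or within the rotating-wave approximation, no number of qubits extends the lifetime beyond a fixed value.

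These results locate the moment of sudden death. They do not provide a practical memory. By Eqs.~(\ref{normal}) and (\ref{tail}), the state at time $t$ is fully separable apart from a component of weight at most $e^{-S/2+o(S)}$, whatever $N$ may be. Equation~(\ref{main}) is also asymptotic at fixed $\omega$, $\gamma$ and $\Gamma$, and we have not estimated how large $N$ must be for it to be accurate. The crossover from the rotating-wave value at large $\omega/\gamma$, and the case of correlations that decay with distance, remain open.

\end{document}
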